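\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\BF}{\mathbb{F}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\title[Patterns beyond the K\H{o}v\'ari--S\'os--Tur\'an bound]{Zero-one patterns beyond the K\H{o}v\'ari--S\'os--Tur\'an bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the theorem of F\"uredi and of Alon, Krivelevich and Sudakov does not extend to ordered zero-one matrices of arbitrary shape. For each $t\ge2$ there is a pattern with $t$ ones in each row whose extremal function exceeds the bound $m+nm^{1-1/t}$ by a factor $2^{(\log m)^{1/2+o(1)}}$, and the exponent $1/2$ is exact. We also classify the hypergraphs and the connected ordered graphs which give rise to such patterns. The special case of square matrices remains open.
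\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The extremal theory of zero-one matrices is the ordered counterpart of the Tur\'an problem for bipartite graphs. Its systematic study began with a paper by Z.\,F\"uredi and P.\,Hajnal \cite{FH}, and its best known application is the proof of the Stanley--Wilf conjecture by A.\,Marcus and G.\,Tardos \cite{MaTa}. A zero-one matrix $M$ {\em contains} a zero-one matrix $A$, called the {\em pattern}, if $A$ can be obtained from $M$ by deleting rows and columns and changing ones to zeros. Otherwise $M$ {\em avoids} $A$. We write $\ex(m,n,A)$ for the largest number of ones in a matrix with $m$ rows and $n$ columns which avoids $A$.

Suppose that $A$ has at most $t$ ones in each row. If all rearrangements of $A$ are forbidden, then the number of ones in an $m\times n$ matrix is
\begin{equation}
\label{eq:KST}
O\big(m+nm^{1-1/t}\big).
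\end{equation}
For patterns without zeros this is the theorem of T.\,K\H{o}v\'ari, V.\,T.\,S\'os and P.\,Tur\'an \cite{KST}. In general it is the bipartite form of a theorem of Z.\,F\"uredi \cite{Furedi} and of N.\,Alon, M.\,Krivelevich and B.\,Sudakov \cite{AKS}; see also Remark \ref{rem:unordered}.

The question is whether \eqref{eq:KST} survives when only $A$ itself is forbidden. For $t=1$ it does not, but the discrepancy is governed by Davenport--Schinzel sequences and grows extremely slowly \cite{FH}, \cite{Klazar}. For general $t$, a conjecture of A.\,Methuku and I.\,Tomon \cite{MeTo} was proved by B.\,Janzer, O.\,Janzer, V.\,Magnan and A.\,Methuku \cite{JJMM}, who showed that $\ex(n,n,A)\le n^{2-1/t+o(1)}$. For $t\ge 2$ they removed the error term when $A$ is {\em column-$t$-partite}, that is, when the columns can be cut into $t$ intervals such that each row has at most one $1$ in each interval. Their work leaves open whether an error term is ever needed for $t\ge2$.

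We prove that, for matrices of arbitrary shape, it is needed for every $t\ge2$, and that it can exceed every power of $\log m$. Our examples have many more rows than columns. In particular, we do {\em not} decide whether $\ex(n,n,A)=O(n^{2-1/t})$.

Fix $t\ge 2$. All logarithms are to base $2$. We measure the failure of \eqref{eq:KST} by the {\em excess}
$$E_A(m):=\sup_{n\ge1}\ \frac{\ex(m,n,A)}{m+nm^{1-1/t}}.$$
Let $A_t$ be the $6\times(2t-1)$ matrix whose odd rows have their ones in the first $t$ columns and whose even rows have their ones in the last $t$ columns. For instance, the rows of $A_2$ are $110$, $011$, $110$, $011$, $110$, $011$.

\begin{Theorem}
\label{thm:main}
For every $t\ge2$ there is a constant $c>0$ such that
$$\ex\big(m,\lfloor m^{1/t}\rfloor,A_t\big)\ge m\,2^{c\sqrt{\log m}}$$
for all large $m$. Moreover, $E_{A_t}(m)=2^{(\log m)^{1/2+o(1)}}$.
\end{Theorem}

The next result identifies the source of this behaviour. If $F$ is a $t$-uniform hypergraph with ordered vertex set, an {\em $F$-matrix} is a matrix whose rows are incidence vectors of edges of $F$, with repetitions allowed. We denote by $A_F$ an $F$-matrix obtained by listing all edges in some order and writing this list three times. Further terminology is explained in Section \ref{sec:patterns}.

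\begin{Theorem}
\label{thm:classification}
\begin{enumerate}
\item[{(a)}] Let $F$ be a $t$-uniform hypergraph. If $F$ is $t$-partite, then its vertices can be ordered so that every $F$-matrix has excess at most $(\log m)^{O(1)}$. Otherwise $A_F$ has excess at least $2^{\Omega(\sqrt{\log m})}$ for every ordering.
\item[{(b)}] Let $t=2$ and let $F$ be a connected ordered graph. If $F$ is interval $2$-partite, then every $F$-matrix has excess at most $(\log m)^{O(1)}$. Otherwise $A_F$ has excess $2^{(\log m)^{1/2+o(1)}}$.
\item[{(c)}] For $t=2$, every pattern with at most two ones in each row has excess at most $2^{(\log m)^{1/2+o(1)}}$.
\end{enumerate}
\end{Theorem}

Thus for connected graphs the column-partite hypothesis of \cite{JJMM} is exactly the dividing line. Our upper bound also gives a short proof of the main theorem of that paper, in the following form.

\begin{Corollary}[{\cite{JJMM} for $m=n$}]
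\label{cor:JJMM}
If $A$ has at most $t$ ones in each row, then $E_A(m)\le m^{o(1)}$.
\end{Corollary}

One might hope to repair \eqref{eq:KST} by replacing the summand $m$ with $m^{1+o(1)}$. Our last result rules this out.

\begin{Theorem}
\label{thm:leading}
Let $t\ge 2$ and let $F$ be the complete $t$-uniform hypergraph on $2t-1$ vertices. For every $C>0$ there is a $\gamma>0$ such that
$$\ex(m,n,A_F)>C\big(m^{1+\gamma}+nm^{1-1/t}\big)$$
for pairs $(m,n)$ with $m$ arbitrarily large.
\end{Theorem}

The closest earlier construction is the Behrend-type construction of S.\,Pettie and G.\,Tardos \cite{PT}, who found acyclic patterns with $\ex(n,n,A)\ge n\,2^{\Omega(\sqrt{\log n})}$. Like them, we place arithmetic progressions at different scales of a lexicographic order. In our setting the progressions must be the common neighbourhoods of $t$ columns, and we arrange this by polynomial interpolation. The upper bounds combine dependent random choice with a hierarchical division of the rows, as do the arguments in \cite{MeTo} and \cite{JJMM}.

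Section \ref{sec:patterns} collects what we need about ordered hypergraphs. In Section \ref{sec:model} we construct the matrices which give the lower bounds. Section \ref{sec:classification} bounds the excess in terms of Ramsey numbers and proves Theorems \ref{thm:main} and \ref{thm:classification}. Theorem \ref{thm:leading} is proved in Section \ref{sec:leading}.

\section{Patterns and ordered hypergraphs}
\label{sec:patterns}

Throughout, hypergraphs are finite and $t$-uniform, with at least one edge and no isolated vertices. Implicit constants may depend on $t$ and on the pattern.

A hypergraph is {\em $t$-partite} if its vertices can be divided into $t$ classes such that each edge meets every class. An ordered hypergraph is {\em interval $t$-partite} if the classes can be chosen to be intervals. We write $P_t$ for the ordered hypergraph with the two edges $\{1,\ldots,t\}$ and $\{t,\ldots,2t-1\}$, so that $A_t=A_{P_t}$.

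For a set $T$ of columns of a matrix, $N(T)$ denotes the set of rows which have a $1$ in every column of $T$.

\begin{Definition}
For an ordered hypergraph $F$, let $r(F;q)$ be the least $R$ such that every colouring of the $t$-subsets of $\{1,\ldots,R\}$ with $q$ colours contains a monochromatic order-preserving copy of $F$.
\end{Definition}

This number is finite by Ramsey's theorem. The following estimates are standard.

\begin{Proposition}
\label{prop:Ramsey}
Let $q\ge2$.
\begin{enumerate}
\item[{(i)}] If $F$ is an ordered graph on $v$ vertices, then $r(F;q)\le q^{vq}$.
\item[{(ii)}] We have $r(P_t;q)\le (t-1)2^q+1$.
\item[{(iii)}] If $F$ is interval $t$-partite, then $r(F;q)\le q^{O(1)}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (i) is the usual bound on the $q$-colour Ramsey number of the complete graph on $v$ vertices \cite{ES}, \cite{GG}.

For (ii) we use an Erd\H{o}s--Szekeres labelling. Label each vertex $x$ by the set of colours of the $t$-sets with maximum $x$. Some vertices $x_1<\cdots<x_t$ have the same label. The colour of $\{x_1,\ldots,x_t\}$ belongs to the label of $x_t$, so it is also the colour of a $t$-set with maximum $x_1$. These two sets form a copy of $P_t$.

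For (iii) we use a theorem of P.\,Erd\H{o}s \cite{Erdos}: for fixed $v$ and large $R$, every family of at least $R^{\,t-1/v^{t-1}}$ $t$-subsets of an $R$-set contains a complete $t$-partite hypergraph with classes of size $v$. Let $v$ be the number of vertices of $F$, and cut $\{1,\ldots,R\}$ into $t$ equal intervals. Some colour occurs on at least $(R/t)^t/q$ of the $t$-sets which meet all these intervals. The theorem applies to these sets for a suitable $R\le q^{O(1)}$. Two vertices of the same class extend a common $(t-1)$-set to an edge, so they lie in the same interval. Hence the $t$ classes lie in the $t$ different intervals, and they contain a copy of $F$.
\end{proof}

\section{An algebraic model for pattern-avoiding matrices}
\label{sec:model}

We shall turn a colouring of $t$-sets into a matrix in which common neighbourhoods of different colours cannot alternate. The colours have to be ordered, so we call them levels.

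\begin{Definition}
\label{def:model}
Let $V$ be a finite ordered set, and let $\lev$ be a map from the $t$-subsets of $V$ to the positive integers. A {\em model} of $\lev$ is a zero-one matrix with exactly $|V|$ ones in each row, together with a weakly increasing map $\pi$ from its columns to $V$, such that the following hold for all $t$-sets $T$, $T'$ of columns with $N(T)$ and $N(T')$ non-empty.
\begin{enumerate}
\item[{(i)}] The map $\pi$ is injective on $T$.
\item[{(ii)}] If $\lev\pi(T)<\lev\pi(T')$, then $N(T')$ lies in an interval of rows which contains at most one element of $N(T)$.
\end{enumerate}
We say that $\lev$ {\em excludes} an ordered hypergraph $F$ if no weakly increasing map from the vertices of $F$ to $V$ sends all edges to $t$-sets of one and the same level.
\end{Definition}

\begin{Lemma}
\label{lem:avoid}
Suppose that $\lev$ excludes $F$. Then every model of $\lev$ avoids $A_F$, and so does every block diagonal sum of models.
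\end{Lemma}

\begin{proof}
Consider a copy of $A_F$. For two different edges of $F$, let $T$ and $T'$ be the corresponding sets of columns. After interchanging their names if necessary, there are rows $r_1<\cdots<r_6$ with
$$r_1,r_3,r_5\in N(T),\qquad r_2,r_4,r_6\in N(T').$$
In a block diagonal sum this forces $T$ and $T'$ into the same block. As $F$ has no isolated vertices, the whole copy lies in one model.

The rows $r_3,r_5$ lie between $r_2$ and $r_6$, so Definition \ref{def:model}\,(ii) rules out $\lev\pi(T)<\lev\pi(T')$. The rows $r_2,r_4$ lie between $r_1$ and $r_5$, which rules out the opposite inequality. Thus $\pi$ sends all edges of $F$ to $t$-sets of the same level, a contradiction.
\end{proof}

The maps $\lev$ for which we can construct small models are of the following kind.

\begin{Definition}
A {\em test} on $V$ consists of a map $\chi:V\to\{0,\ldots,t-1\}$ and a set $\mathcal{M}$ of $t$-element multisets on $\{0,\ldots,t-1\}$. A $t$-subset $U$ of $V$ {\em passes} the test if the multiset $\chi(U)$ belongs to $\mathcal{M}$. A sequence of tests is {\em complete} if every $t$-subset passes at least one of them. In this case we let $\lev U$ be the index of the first test which $U$ passes.
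\end{Definition}

\begin{Proposition}
\label{prop:model}
Put $d=t(t+1)^t+1$. Let $\lev$ come from a complete sequence of $q$ tests on $V=\{0,\ldots,s-1\}$, and let $p\ge s$ be a prime. Then $\lev$ has a model with $p^{tdq+1}$ rows and $sp^{dq}$ columns.
\end{Proposition}

\begin{proof}
(1) We first express the tests by products in a field. Let $K=\BF_p(z)$ be an extension of $\BF_p$ of degree $d$, with basis $1,z,\ldots,z^{d-1}$. Put $w(i)=(t+1)^i$ and $W=(t+1)^t$. If $(\chi_j,\mathcal{M}_j)$ is the $j$th test, define
$$x_{j,v}=z^{w(\chi_j(v))}+v\,z^W\in K\qquad(v\in V).$$
For fixed $j$ these elements are distinct, because $p\ge s$.

Let $U$ be a $t$-subset of $V$. The product $\prod_{v\in U}x_{j,v}$ is a polynomial in $z$ of degree at most $tW<d$. Its only term of degree less than $W$ is $z^{e}$, where $e=\sum_{v\in U}w(\chi_j(v))$. The digits of $e$ in base $t+1$ are the multiplicities in the multiset $\chi_j(U)$.

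Let $\varphi_j:K\to\BF_p$ be the $\BF_p$-linear map which sends $z^e$ to $1$ if $e<W$ and $e$ encodes a member of $\mathcal{M}_j$ in this way, and which sends all other basis elements to $0$. Then
\begin{equation}
\label{eq:test}
\varepsilon_j(U):=\varphi_j\Big(\prod_{v\in U}x_{j,v}\Big)=
\begin{cases}1&\text{if $U$ passes the $j$th test,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

(2) The rows of the matrix are the tuples $(c,f_1,\ldots,f_q)$, where $c\in\BF_p$ and each $f_j\in K[X]$ has degree at most $t$ and has $c$ as its coefficient of $X^t$. The columns are the tuples $(v,y_1,\ldots,y_q)\in V\times K^q$, and $\pi$ is the projection to $V$. An entry equals $1$ precisely when
$$f_j(x_{j,v})=y_j\quad\text{for }j=1,\ldots,q.$$
The matrix has the stated size. Each row has exactly one $1$ in each fibre of $\pi$. This gives $s$ ones in each row, as well as condition (i) of Definition \ref{def:model}.

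Order the columns so that $\pi$ is weakly increasing. Give each row the {\em address}
$$\big(\varphi_1(f_1(0)),\ldots,\varphi_q(f_q(0))\big)\in\BF_p^q.$$
Fix an ordering of $\BF_p$ and order the rows lexicographically by address, breaking ties arbitrarily.

(3) Let $T$ be a $t$-set of columns on which $\pi$ is injective, and put $U=\pi(T)$. Let $h_j$ be the polynomial of degree less than $t$ with $h_j(x_{j,v})=y_j$ for all $(v,y_1,\ldots,y_q)\in T$. Then $N(T)$ has exactly one row for each $c\in\BF_p$, given by
$$f_j=h_j+c\prod_{v\in U}(X-x_{j,v})\qquad(j=1,\ldots,q).$$
By \eqref{eq:test}, the $j$th coordinate of its address is
$$\varphi_j(h_j(0))+(-1)^t\,\varepsilon_j(U)\,c.$$
So this coordinate is injective on $N(T)$ if $U$ passes the $j$th test, and constant on $N(T)$ otherwise.

Now suppose that $j=\lev\pi(T)<\lev\pi(T')$. The first $j$ address coordinates are constant on $N(T')$. The rows having these first $j$ coordinates form an interval. It contains at most one element of $N(T)$, since the $j$th coordinate is injective on $N(T)$. This proves condition (ii).
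\end{proof}

\begin{Proposition}
\label{prop:lower}
Let $F$ be an ordered hypergraph and $\kappa$ a positive integer. Suppose that for all large $u$ there is a complete sequence of $\kappa u$ tests on $\{0,\ldots,2^u-1\}$ whose level map excludes $F$. Then there is a constant $c>0$ such that, for all large $m$,
$$\ex\big(m,\lfloor m^{1/t}\rfloor,A_F\big)\ge m\,2^{c\sqrt{\log m}}.$$
In particular, $E_{A_F}(m)\ge 2^{\Omega(\sqrt{\log m})}$.
\end{Proposition}

\begin{proof}
Put $u=\lfloor c_0\sqrt{\log m}\rfloor$, $q=\kappa u$ and $h=tdq+1$. Since $h=O(u)$, we can choose the constant $c_0>0$ so that
$$\frac{\log m}{h}-1\ge t(h+u)$$
for all large $m$. By Bertrand's postulate there is a prime $p$ with $\frac12m^{1/h}\le p\le m^{1/h}$. It satisfies $p^{1/t}\ge2^{h+u}$.

Proposition \ref{prop:model} gives a model with $m_0=p^h$ rows, where $2^{-h}m\le m_0\le m$. Take the block diagonal sum of $\lfloor m/m_0\rfloor\le 2^h$ copies. It has between $m/2$ and $m$ rows, each with $2^u$ ones. Its number of columns is at most
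$$2^{h+u}p^{dq}\le p^{dq+1/t}=m_0^{1/t}\le m^{1/t}.$$
It avoids $A_F$ by Lemma \ref{lem:avoid}. This remains true after adding zero rows and columns, since $A_F$ has none. Hence $\ex(m,\lfloor m^{1/t}\rfloor,A_F)\ge 2^{u-1}m$. For the last assertion, note that $m+nm^{1-1/t}\le 2m$ when $n\le m^{1/t}$.
\end{proof}

We shall apply this to two sequences of tests on $V=\{0,\ldots,2^u-1\}$.

\begin{Example}
\label{ex:dyadic}
Write the elements of $V$ with $u$ binary digits, and let $\chi_j$ be the $j$th digit from the left. A set passes the $j$th test if $\chi_j$ is not constant on it. These $u$ tests form a complete sequence. A set $U$ has level $j$ precisely when it lies in a dyadic interval of length $2^{u-j+1}$ and meets both halves. In this case $\chi_j(\min U)=0$ and $\chi_j(\max U)=1$.

So the maximum of one set cannot be the minimum of another set of the same level. This shows that $\lev$ excludes $P_t$.

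For $t=2$ it excludes every connected ordered graph $F$ which is not interval $2$-partite. Indeed, suppose that a weakly increasing map sends all edges of $F$ to pairs of level $j$. By connectedness its image lies in a single dyadic interval of length $2^{u-j+1}$. The preimages of the two halves are intervals of $F$, and each edge meets both.
\end{Example}

\begin{Example}
\label{ex:rainbow}
Here we use the usual random construction of a perfect hash family. Put $q=\lceil te^t\rceil u$, and choose $\chi_1,\ldots,\chi_q$ independently and uniformly at random. A set passes the $j$th test if $\chi_j$ is injective on it. For a given $t$-set this has probability $t!/t^t\ge e^{-t}$. The expected number of $t$-sets which pass no test is therefore at most $2^{tu}\exp(-qe^{-t})<1$, so some choice is complete.

If a map sends all edges of $F$ to $t$-sets of level $j$, then its composition with $\chi_j$ shows that $F$ is $t$-partite. Thus $\lev$ excludes every ordering of every hypergraph which is not $t$-partite.
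\end{Example}

\section{The classification of patterns}
\label{sec:classification}

We now bound the excess from above. For distinct non-negative integers $z,z'$, let $\delta(z,z')$ be the largest $j$ such that their binary expansions differ in the coefficient of $2^j$. The sets
$$B_j(z)=\{z'\ge 0\,|\,z'\neq z,\ \delta(z,z')=j\}\qquad(j\ge0)$$
are pairwise disjoint intervals. For a finite set $Z$ of non-negative integers and $z\in Z$, put
$$D(z,Z)=\{j\,|\,B_j(z)\cap Z\neq\emptyset\}.$$
The following is a form of Kraft's inequality.

\begin{Lemma}
\label{lem:Kraft}
For every $\lambda\ge1$, fewer than $2^\lambda$ elements $z\in Z$ satisfy $|D(z,Z)|<\lambda$.
\end{Lemma}

\begin{proof}
It suffices to show that $\sum_{z\in Z}2^{-|D(z,Z)|}=1$ when $Z\neq\emptyset$. This is clear if $|Z|=1$. Otherwise split $Z$ into non-empty sets $Z_0,Z_1$ according to the highest digit $j$ on which its elements do not all agree. For $z\in Z_i$, the set $D(z,Z)$ is the disjoint union of $D(z,Z_i)$ and $\{j\}$. By induction, each of $Z_0,Z_1$ contributes $1/2$ to the sum.
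\end{proof}

From now on the rows of an $m\times n$ matrix are numbered $0,\ldots,m-1$. The next lemma is the dependent random choice argument of \cite{AKS}, with $|D(r,N(T))|$ in place of $|N(T)|$.

\begin{Lemma}
\label{lem:DRC}
Let $R\ge t$ and $\lambda\ge1$ be integers, and put $C=2tR\,2^{\lambda/t}$. Suppose that an $m\times n$ matrix has at least $C(m+nm^{1-1/t})$ ones. Then there are a row $r$ and a set $Y$ of $R$ columns such that every $t$-subset $T$ of $Y$ satisfies
$$r\in N(T)\quad\text{and}\quad|D(r,N(T))|\ge\lambda.$$
\end{Lemma}

\begin{proof}
Let $S_r$ be the set of columns in which row $r$ has a $1$, and call $r$ long if $|S_r|\ge R$. The long rows contain at least $Cnm^{1-1/t}$ ones. By convexity,
$$\sum_{r\text{ long}}\binom{|S_r|}{t}\ \ge\ t^{-t}\sum_{r\text{ long}}|S_r|^t\ \ge\ t^{-t}m^{1-t}\big(Cnm^{1-1/t}\big)^t=(2R)^t\,2^\lambda n^t.$$
Call a pair $(r,T)$, with $T$ a $t$-subset of $S_r$, bad if $|D(r,N(T))|<\lambda$. By Lemma \ref{lem:Kraft} there are at most $2^\lambda n^t$ bad pairs. Hence there is a long row $r$ for which at most a fraction $(2R)^{-t}$ of the $t$-subsets of $S_r$ give bad pairs. A uniformly random $R$-subset of $S_r$ contains on average at most $\binom{R}{t}(2R)^{-t}<1$ such sets. So some $R$-subset $Y$ contains none.
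\end{proof}

\begin{Remark}
\label{rem:unordered}
Let $A$ have at most $t$ ones in each row, at most $\lambda$ rows and at most $R$ columns. In Lemma \ref{lem:DRC} we have $|N(T)|>\lambda$ for all $t$-subsets $T$ of $Y$. Choosing distinct rows greedily, we find $A$ up to a permutation of its rows. This recovers the unordered bound \eqref{eq:KST}.
\end{Remark}

To obtain the rows in the correct order we colour the $t$-subsets of $Y$. A second application of Lemma \ref{lem:Kraft} keeps the number of colours small; this step is an elementary relative of the interval chain stabbing in \cite{AKNSS}.

\begin{Proposition}
\label{prop:upper}
Let $A$ be an $F$-matrix with $k$ rows. Let $m\ge2$ and $b\ge2$ be integers, and put $J=\lceil\log m\rceil$ and $q=2b\lceil\log b\rceil^k$. Then
$$E_A(m)\le 2t\cdot r(F;q)\cdot 2^{\,2^{k+1}\lceil J/b\rceil/t}.$$
\end{Proposition}

\begin{proof}
Put $\ell=\lceil J/b\rceil$, $\lambda=2^{k+1}\ell$ and $R=r(F;q)$. It suffices to show that a matrix as in Lemma \ref{lem:DRC} contains $A$. Take $r$ and $Y$ from that lemma.

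Give $j\in\{0,\ldots,J-1\}$ the sign $+$ if the coefficient of $2^j$ in $r$ is $0$, and the sign $-$ otherwise. The intervals $B_j(r)$ of sign $+$ lie after $r$ and occur in increasing order of $j$. Those of sign $-$ lie before $r$ and occur in decreasing order of $j$.

Let $T$ be a $t$-subset of $Y$. Choose a sign $\sigma$ shared by at least $2^k\ell$ elements of $D(r,N(T))$, and put
$$Z=\big\{\lfloor j/\ell\rfloor\,\big|\,j\in D(r,N(T))\text{ has sign }\sigma\big\}\subseteq\{0,\ldots,b-1\}.$$
Then $|Z|\ge2^k$. By Lemma \ref{lem:Kraft} we can choose $z\in Z$ and a $k$-subset $\Delta$ of $D(z,Z)$. Give $T$ the colour $(\sigma,z,\Delta)$. Since $\Delta\subseteq\{0,\ldots,\lceil\log b\rceil-1\}$, at most $q$ colours are used. Hence $Y$ contains an order-preserving copy of $F$ whose edges all have one colour $(\sigma,z,\Delta)$.

For $i\in\Delta$, let $Q_i$ be the union of the intervals $B_j(r)$ over all $j$ of sign $\sigma$ with $\lfloor j/\ell\rfloor\in B_i(z)$. The conditions $\lfloor j/\ell\rfloor\in B_i(z)$ define disjoint intervals of values of $j$. By the monotonicity noted above, for any two of the $k$ sets $Q_i$, one lies entirely before the other.

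By the definition of the colour, each $Q_i$ meets $N(T)$ for every edge $T$ of our copy of $F$. For $a=1,\ldots,k$, let $T_a$ be the edge corresponding to the $a$th row of $A$. Choose an element of $N(T_a)$ from the $a$th of the sets $Q_i$ in their natural order. These rows, together with the columns of the copy of $F$, contain $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:JJMM}]
Adding columns and ones to a pattern cannot decrease its extremal function. So we may assume that $A$ is an $F$-matrix for a complete hypergraph $F$. For fixed $b$, Proposition \ref{prop:upper} gives $E_A(m)=O_b\big(m^{2^{k+1}/(tb)}\big)$, and $b$ can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bounds follow from Proposition \ref{prop:lower} and Example \ref{ex:dyadic}. For the upper bound, apply Proposition \ref{prop:upper} with $F=P_t$, $k=6$ and $b=\lceil\sqrt J\rceil$. By Proposition \ref{prop:Ramsey}\,(ii),
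$$\log E_{A_t}(m)\le O(q+b)=O\big(\sqrt{\log m}\,(\log\log m)^6\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
We begin with (c). As above, we may assume that $A$ is an $F$-matrix with $k$ rows, where $F$ is a complete graph. Take $b=\lceil\sqrt J\rceil$ in Proposition \ref{prop:upper}. Proposition \ref{prop:Ramsey}\,(i) gives
$$\log E_A(m)\le O(q\log q+b)=O\big(\sqrt{\log m}\,(\log\log m)^{k+1}\big).$$

Next, let $F$ be interval $t$-partite and take $b=J$. Then $q\le(\log m)^{O(1)}$. By Propositions \ref{prop:upper} and \ref{prop:Ramsey}\,(iii), every $F$-matrix has excess at most $(\log m)^{O(1)}$. A $t$-partite hypergraph becomes interval $t$-partite when its classes are placed one after another. This proves the first assertions of (a) and (b).

The second assertion of (a) follows from Proposition \ref{prop:lower} and Example \ref{ex:rainbow}. In the second assertion of (b), the lower bound follows from Proposition \ref{prop:lower} and Example \ref{ex:dyadic}, and the upper bound is (c).
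\end{proof}

\section{The leading term}
\label{sec:leading}

The matrices in Proposition \ref{prop:lower} have only $m^{o(1)}$ ones in each row. To obtain a power of $m$, we work in a characteristic dividing $t$. A single polynomial can then carry all the levels.

\begin{Proposition}
\label{prop:smallchar}
Let $p$ be a prime dividing $t$, and let $q\ge t$ and $L\ge1$ be integers. Give $V=\{0,1\}^q$ any ordering. For a $t$-subset $U$ of $V$ put
$$\sigma_j(U)=\sum_{v\in U}v_j\in\BF_p.$$
Let $\lev U$ be the least $j$ with $\sigma_j(U)\ne0$, or $q+1$ if there is no such $j$.
\begin{enumerate}
\item[{(a)}] The map $\lev$ excludes the complete hypergraph on $2t-1$ vertices.
\item[{(b)}] It has a model with $p^{(tq+1)L}$ rows and $2^qp^{qL}$ columns.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) A map which is injective on every edge of a complete hypergraph is injective. So suppose that all $t$-subsets of some $(2t-1)$-subset $Y$ of $V$ have level $j$.

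If $j\le q$, then some $t$ elements of $Y$ have the same $j$th coordinate. They form a set with $\sigma_j=0$ because $p$ divides $t$, a contradiction. If $j=q+1$, compare two $t$-subsets of $Y$ which differ in one element. Both have sum zero in $\BF_p^q$, so the two exchanged elements are equal, again a contradiction.

(b) Let $K=\BF_p(z)$ have degree $qL$ over $\BF_p$, and let $H$ be the $\BF_p$-span of $1,z,\ldots,z^{L-1}$. Each element of $K$ can be written uniquely as $\sum_{j=1}^q a_jz^{(j-1)L}$ with $a_j\in H$. Call $a_j$ its $j$th block. For $v\in V$, let $x_v$ be the element with blocks $v_1,\ldots,v_q$.

The rows are the polynomials $f\in K[X]$ of degree at most $t$ whose coefficient of $X^t$ lies in $H$. The columns are the pairs $(v,y)\in V\times K$, and $\pi(v,y)=v$. An entry equals $1$ precisely when $f(x_v)=y$. The matrix has the stated size, and each row has exactly one $1$ in each fibre of $\pi$.

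Order the columns so that $\pi$ is weakly increasing. The address of a row is the sequence of blocks of its coefficient of $X^{t-1}$. Fix an ordering of $H$ and order the rows lexicographically by address, breaking ties arbitrarily.

Let $T$ be a $t$-set of columns on which $\pi$ is injective, and put $U=\pi(T)$. If $h$ is the interpolating polynomial of degree less than $t$, then
$$N(T)=\Big\{h+c\prod_{v\in U}(X-x_v)\,\Big|\,c\in H\Big\}.$$
The coefficient of $X^{t-1}$ in such a row differs from that of $h$ by $-c\sum_{v\in U}x_v$. The $j$th block of this difference is $-\sigma_j(U)\,c$. Thus the $j$th address coordinate is constant on $N(T)$ if $\sigma_j(U)=0$, and injective otherwise. If $j=\lev\pi(T)<\lev\pi(T')$, then $j\le q$, and condition (ii) of Definition \ref{def:model} follows exactly as at the end of the proof of Proposition \ref{prop:model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leading}]
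By Lemma \ref{lem:avoid}, the matrix of Proposition \ref{prop:smallchar} avoids $A_F$. It has $m=p^{(tq+1)L}$ rows and $n=2^qp^{qL}$ columns, and its number of ones is
$$2^qm=p^{L/t}\,nm^{1-1/t}.$$
Fix $L$ with $p^{L/t}>2C$, and put $\gamma=1/(2(t+1)L\log p)$. Then $2^q\ge m^{2\gamma}$. For all large $q$, the number of ones therefore exceeds both $2Cnm^{1-1/t}$ and $2Cm^{1+\gamma}$, and hence also their average.
\end{proof}

\begin{Remark}
In this proof $\gamma$ tends to $0$ as $C$ grows. So the constant in front of $nm^{1-1/t}$ cannot be chosen uniformly over the shapes $n=m^\beta$ with $\beta>1/t$. Our results do not decide whether there is a constant for each fixed such $\beta$. The case $\beta=1$ is the problem for square matrices.
\end{Remark}

\end{document}
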